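# Compact homogeneous Finsler manifolds of scalar flag curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify compact homogeneous Finsler manifolds of scalar flag curvature. All of them have constant flag curvature. They are the tori with translation-invariant metrics, the homogeneous Riemannian spherical space forms, and certain lens spaces with Katok's Randers metrics. In particular, every homogeneous Finsler sphere with $K\equiv1$ is Randers. This settles the case $Sp(k)/Sp(k-1)$ left open by M. Xu.

## 1. Introduction

Manifolds are connected and have dimension $n\ge2$. Finsler metrics are smooth off the zero section and strongly convex, but need not be reversible. A metric has *scalar flag curvature* if its flag curvature is a function $K(y)$ of the flagpole alone.

For $0\le\varepsilon<1$, let $F_\varepsilon$ be the metric on the unit sphere $S^{2k-1}\subset\mathbb C^k$ whose dual norm at $x$ is
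$$|\xi|+\varepsilon\,\xi(ix).$$
These are the homogeneous Katok metrics. They are $U(k)$-invariant Randers metrics with $K\equiv1$ [BRS].

### Previous results

Bao, Robles and Shen [BRS] classified Randers metrics of constant flag curvature. Bryant [Br] constructed non-Randers metrics with $K\equiv1$ on spheres.

Xu [X1] proved that a homogeneous Finsler sphere with $K\equiv1$ is Randers if and only if it is a geodesic orbit space. He deduced that it is Randers unless its connected isometry group is $Sp(k)$. As reported there, L. Huang had also obtained this consequence.

In [X2], Xu showed that a non-Randers example must have an antipodal map of finite order greater than two, and stated the existence of such an example as an open problem. To my knowledge these are the best previous results on the question.

For scalar flag curvature, Mo and Shen [MS] proved that a compact manifold with $n\ge3$ and $K<0$ is Randers. I know of no earlier classification in the compact homogeneous case.

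### New results

We remove the geodesic orbit hypothesis, and we assume neither that $K$ is constant nor that it has a sign.

**Theorem 1.** *Let $(M,F)$ be a compact homogeneous Finsler manifold of scalar flag curvature. Up to scaling, it is isometric to one of the following:*

* *(a) a torus with a translation-invariant metric;*
* *(b) a homogeneous Riemannian manifold of constant curvature $1$;*
* *(c) $(S^{2k-1}/\mathbb Z_m,F_\varepsilon)$, where $k\ge2$, $m\ge1$, $0<\varepsilon<1$, and $\mathbb Z_m$ acts by complex scalars.*

Conversely, all these spaces are homogeneous and have constant flag curvature.

**Corollary 2.** *A homogeneous Finsler manifold of positive scalar flag curvature is, up to scaling, as in (b) or (c). In particular, every homogeneous Finsler sphere with $K\equiv1$ is Randers and is a geodesic orbit space.*

**Corollary 3.** *Every homogeneous Finsler manifold of constant flag curvature, compact or not, is Randers or locally Minkowskian.*

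Riemannian metrics count as Randers here.

The proof reduces to two cases. For $S^7=Sp(2)/Sp(1)$ we use a local algebraic argument (§3). For $S^3=SU(2)$ we use two integral identities on a coadjoint orbit (§4). The reduction is carried out in §§5–6.

## 2. Jacobi curves

We use the standard description of curvature by curves of Lagrangian subspaces; see [AD, DV].

Let $H$ be the dual norm of $F$, and let $\Phi_t$ be its Hamiltonian flow on $T^*M\setminus0$. The orbit of $\xi$ projects under $\pi$ to a unit speed geodesic $\gamma_\xi$. The flow commutes with positive dilations and preserves the canonical form $\lambda$. It therefore acts on $S^*M=(T^*M\setminus0)/\mathbb R_+$, preserving the contact distribution $D=\ker\lambda$.

The form $d\lambda$ induces a symplectic form $\omega$ on $D_\xi$, and the vertical space $V_\xi\subset D_\xi$ is Lagrangian. The objects $D_\xi,\omega,V_\xi$ do not depend on $F$. The *Jacobi curve* of $F$ at $\xi$ is
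$$V(t)=(d\Phi_t)^{-1}V_{\Phi_t\xi}\subset D_\xi .$$

Suppose that $Z(t)\in V(t)$ is smooth. Differentiating $d\pi\,d\Phi_tZ(t)=0$ in canonical coordinates gives
$$d\pi(\dot Z(0))=-H_{\xi\xi}Z(0),\tag{1}$$
where $H_{\xi\xi}$ is the Hessian along the fibre. This Hessian is positive semidefinite with kernel $\mathbb R\xi$.

The map $Z\mapsto d\pi\,d\Phi_tZ$ identifies $D_\xi$ with the space of normal Jacobi fields along $\gamma_\xi$. It identifies $\omega$ with a nonzero constant multiple of the Wronskian.

Suppose that $F$ has scalar flag curvature. In a parallel orthonormal frame, each component of a normal Jacobi field solves
$$f''+K(\dot\gamma_\xi(t))f=0.\tag{2}$$
Let $f_1,f_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. The normal Jacobi fields are $f_1e+f_2e'$, with $e,e'\in E=\mathbb R^{n-1}$. We call the resulting identification $D_\xi=E\oplus E$ the *$F$-coordinates*. In these coordinates,
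$$V(t)=\{(-f_2(t)e,\ f_1(t)e):e\in E\},\tag{3}$$
$$\omega\big((e_1,e_1'),(e_2,e_2')\big)=\langle e_1',e_2\rangle_E-\langle e_1,e_2'\rangle_E,\tag{4}$$
where $\langle\ ,\ \rangle_E$ is a nondegenerate symmetric form.

The argument of $f_1+if_2$ starts at $0$ and has derivative $1/(f_1^2+f_2^2)>0$. The first conjugate point occurs when it reaches $\pi$. If this happens, $[f_1(t):f_2(t)]$ takes every value in $\mathbb{RP}^1$.

A Killing field $Y$ lifts to a $\Phi_t$-invariant field $\hat Y$. If $\xi(Y)=0$, then $\hat Y(\xi)\in D_\xi$ corresponds to the Jacobi field $Y\circ\gamma_\xi$. Thus $\hat Y(\xi)\in V(t)$ exactly when $Y$ vanishes at $\gamma_\xi(t)$.

We call a metric on a Euclidean unit sphere *standard* if its dual norm is
$$H(\xi)=r|\xi|+\xi(W),$$
where $r>0$, and either $W=0$ or $W(x)=\delta Jx$ with $0<\delta<r$ and $J$ an orthogonal complex structure. Equivalently, $F(y)=1$ if and only if $|y-W|=r$. The metric determines $r$ and $W$. Up to scaling, a standard metric is round or isometric to some $F_\varepsilon$.

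## 3. The seven-sphere

**Proposition 4.** *An $Sp(2)$-invariant Finsler metric of scalar flag curvature on $S^7\subset\mathbb H^2$ is standard.*

**Proof.** Matrices act on the left and quaternionic scalars on the right. Use the round metric to write covectors as $\xi=(x,p)$ with $\operatorname{Re}x^*p=0$. The $Sp(2)$-orbit of $\xi$ is determined by
$$\nu=(c,\mu),\qquad c=|p|,\qquad \mu=x^*p\in\operatorname{Im}\mathbb H .$$
On the part of a fibre where $c>|\mu|$, the map $\nu$ is a submersion onto the cone $\{c>|\mu|\}$. Hence $H=h(c,\mu)$ there, with $h$ smooth and homogeneous of degree one.

Fix $\xi$ with $c>|\mu|$. Since $\mu$ is linear on the fibre,
$$H_{\xi\xi}=h_c\,c_{\xi\xi}+h''(d\nu,d\nu).\tag{5}$$
Restricting to the three-dimensional kernel of $d\nu$ in the fibre, which does not contain $\xi$, gives $h_c>0$.

Put $v=p/c$. The Hamiltonian flow of $c$ is the round geodesic flow. It commutes with the right $Sp(1)$-action, which is generated by the components of $\mu$. Therefore
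$$\gamma_\xi(t)=\big(x\cos\sigma(t)+v\sin\sigma(t)\big)q(t),\tag{6}$$
where $q(t)\in Sp(1)$, $\sigma(0)=0$ and $\dot\sigma(0)=h_c>0$.

Let $V^0$ be the Jacobi curve of the round metric at $\xi$. We will show that
$$V(t)=V^0(\sigma(t))\quad\text{for small }t.\tag{7}$$

*Step 1: Killing fields vanishing on the geodesic.* Since $c>|\mu|$, the vectors $x,v$ form a quaternionic basis. Define $z_1,z_2\in\mathbb H^2$ by
$$z_1^*x=0,\quad z_1^*v=1,\quad z_2^*x=-1,\quad z_2^*v=0 .$$
The real orthogonal complement of $x$ and $v$ is the six-dimensional space
$$E_0=\{z_1a+z_2b:a,b\in\operatorname{Im}\mathbb H\}.$$
For $s\in\mathbb R$ and $a\in\operatorname{Im}\mathbb H$, set
$$z(s)=z_1+sz_2,\qquad Y_a(s)=z(s)\,a\,z(s)^*\in\mathfrak{sp}(2).$$
Then $Y_a(s)x=-sz(s)a$ and $Y_a(s)v=z(s)a$. The lift $Z_a(s)$ of $Y_a(s)$ at $\xi$ thus lies in $D_\xi$. In the round coordinates $D_\xi=E_0\oplus E_0$,
$$Z_a(s)=(-sz(s)a,\ z(s)a).\tag{8}$$
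For $a\ne0$ this is a quadratic polynomial in $s$ with three linearly independent coefficients.

Since $Y_a(s)(x+sv)=0$, equation (6) gives $Z_a(s)\in V(t)$ when $s=\tan\sigma(t)$.

*Step 2: a degree count.* Near $t=0$, regard $\tau=f_2/f_1$ as a function of $s=\tan\sigma(t)$. It is nonconstant and vanishes at $0$.

In $F$-coordinates write $Z_a=(A_a,B_a)$, with polynomial entries of degree at most two. By (3), $A_a=-\tau B_a$. Thus $\tau$ is rational, say $\tau=P/Q$ in lowest terms. It follows that
$$Z_a=(-PC_a,\ QC_a)$$
for an $E$-valued polynomial $C_a$, which depends linearly on $a$. For $a\neq0$,
$$\max(\deg P,\deg Q)+\deg C_a\le2 .$$
If $C_a$ were constant, the coefficients of $Z_a$ would span at most two dimensions, contrary to Step 1. Hence $\max(\deg P,\deg Q)=1$. After normalization,
$$Z_a(s)=\big(-sC_a(s),\ (\alpha+\beta s)C_a(s)\big),\qquad \tau=\frac{s}{\alpha+\beta s},\tag{9}$$
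where $\alpha\ne0$ and $\deg C_a\le1$.

*Step 3: the Jacobi curves coincide.* There is a unique linear map $L:E_0\to E$ with $L(z(s)a)=C_a(s)$ for all $a,s$. Computing $\omega(Z_a(s),Z_b(s'))$ from (4), using first (8) and then (9), gives
$$(s-s')\langle z(s)a,z(s')b\rangle_{E_0}=\alpha(s-s')\langle C_a(s),C_b(s')\rangle_E .$$
Therefore $\alpha\langle L\cdot,L\cdot\rangle_E=\langle\cdot,\cdot\rangle_{E_0}$.

Define $T:D_\xi\to D_\xi$ by sending the vector with round coordinates $(e,e')$ to the vector with $F$-coordinates
$$(Le,\ \alpha Le'-\beta Le).$$
By (4), $T$ is symplectic. By (3), (8) and (9), it fixes every $Z_a(s)$ and maps $V^0(\sigma(t))$ onto $V(t)$. In particular it preserves $V_\xi$.

Let $U$ be the span of the $Z_a(s)$. The first components in (8) span $E_0$, so $U+V_\xi=D_\xi$. For $Z\in V_\xi$, the vector $TZ-Z$ lies in the Lagrangian $V_\xi$, so it is $\omega$-orthogonal to $V_\xi$. It is also $\omega$-orthogonal to $U$, because $T$ is symplectic and fixes $U$ pointwise. Hence $TZ=Z$. Thus $T$ is the identity, which proves (7).

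By (1) and (7), $H_{\xi\xi}=h_c\,c_{\xi\xi}$. Equation (5) now gives $h''=0$ throughout the cone. So $h=rc+\langle w,\mu\rangle$ with $r>0$ and $w\in\operatorname{Im}\mathbb H$. By continuity, $H(\xi)=r|\xi|+\xi(xw)$ everywhere. Positivity of $H$ gives $|w|<r$. ∎

## 4. The three-sphere

The assumption on conjugate points in the next proposition is automatic, by Lemma 6 below.

**Proposition 5.** *A left-invariant Finsler metric of scalar flag curvature on $S^3=SU(2)$, for which every geodesic has a point conjugate to its initial point, is standard.*

**Proof.** Identify $\mathfrak{su}(2)$ and its dual with $\mathbb R^3$ so that the bracket is the cross product. The group acts on $\mathbb R^3$ by the adjoint representation. In the left trivialization, $H=H(\mu)$ and Hamilton's equations are
$$g^{-1}\dot g=y(\mu),\qquad \dot\mu=\mu\times y(\mu),\qquad y=\operatorname{grad}H .$$

Let $S\subset\mathbb R^3$ be the unit sphere, with Levi-Civita connection $\nabla$, complex structure $jp=\mu\times p$ on $T_\mu S$, and area form $\Omega$. Put $h=H|_S>0$. The Euclidean Hessian of $H$ restricts to a positive definite symmetric endomorphism $A$ of $TS$.

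The field $X=\mu\times y=j\operatorname{grad}_Sh$ has a flow $\psi_t$ that preserves $h$ and $\Omega$. Hamilton's equations give
$$\Phi_t(g,\mu)=(g\,g_t(\mu),\ \psi_t\mu),\qquad g_t(\mu)\,\psi_t\mu=\mu .\tag{10}$$
Define
$$\theta_t=g_t(\mu)\circ d\psi_t:T_\mu S\to T_\mu S .$$
Then $\theta_0=1$ and $\det\theta_t=1$. We also regard endomorphisms of $TS$ as $TS$-valued one-forms.

*Step 1: structure equations.* We claim that
$$\dot\theta_t=g_t\,(jA)_{\psi_t\mu}\,d\psi_t,\tag{11}$$
$$d^\nabla\theta_t=0,\tag{12}$$
$$\dot\theta_t=\nabla(\theta_tX)+h\,j\theta_t.\tag{13}$$

For $p_t=d\psi_t(p)$ we have $\dot p_t=p_t\times y+jAp_t$ and $\dot g_tp_t=g_t(y\times p_t)$. This proves (11).

On $S\times\mathbb R$ write $dg\,g^{-1}=w_t+\eta_t\,dt$, where $g=g_t(\mu)$ and $w_t$ is an $\mathbb R^3$-valued one-form on $S$. Invariance of $\lambda$ under $\Phi_t$ gives $\langle w_t,\mu\rangle=0$. Differentiating the second identity in (10) gives
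$$\theta_t=1+jw_t.\tag{14}$$
The Maurer–Cartan equation reads
$$dw_t(p,p')=w_t(p)\times w_t(p'),\qquad \dot w_t-d\eta_t=\eta_t\times w_t .$$
The right side of the first equation is normal to $S$. Hence $d^\nabla w_t=0$, which gives (12).

Next, $\eta_t=g_t\,y(\psi_t\mu)=h\mu+\eta_t^\top$, where the tangential part satisfies $j\eta_t^\top=\theta_tX$. The tangential part of the second equation is
$$\dot w_t=\nabla\eta_t^\top+h(1+jw_t).$$
Applying $j$ proves (13).

*Step 2: $\theta_t$ moves on an ellipse.* At the point over the identity corresponding to $\mu$, the contact space consists of pairs $(v,p)\in T_\mu S\oplus T_\mu S$, where $v$ is the base component. By (10), $V(t)=\{v=-w_t(p)\}$. In the coordinates $p$ and $q=p-jv$, equation (14) says that $V(t)$ is the graph $q=\theta_tp$.

Compare this with (3), using $\theta_0=1$. There are endomorphisms $P,Q$ of $T_\mu S$, independent of $t$, such that $f_1+f_2P$ is invertible for all $t$ and
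$$\theta_t=(f_1+f_2Q)(f_1+f_2P)^{-1}.$$
Differentiating at $0$ gives $Q-P=jA$ and $\ddot\theta_0=-2jAP$. In particular, $P$ is smooth in $\mu$.

Since $[f_1:f_2]$ covers $\mathbb{RP}^1$, the endomorphism $P$ has no real eigenvalue. We can thus write uniquely $P=\alpha+\beta I$, where $\alpha,\beta$ are smooth real functions, $\beta\neq0$, and $I$ is a smooth complex structure on $TS$ inducing the same orientation as $j$.

Put $u=f_1+(\alpha+i\beta)f_2$. Define a smooth real function $\varphi(\mu,t)$ by
$$e^{i\varphi}=\bar u/u,\qquad \varphi(\mu,0)=0 .$$
Then $\dot\varphi=-2\beta/|u|^2\ne0$ and $f_2/u=\frac{i}{2\beta}(e^{i\varphi}-1)$. Since $\theta_t=1+f_2\,jA(f_1+f_2P)^{-1}$, we obtain
$$\theta_t=B(e^{\varphi I}+N),\qquad B=\frac{jAI}{2\beta},\qquad N=B^{-1}-1 .\tag{15}$$
Note that $\det B>0$.

In an $I$-complex coordinate on $T_\mu S$, write $N\zeta=n_1\zeta+n_2\bar\zeta$. Since $\det\theta_t=1$, the quantity $|e^{i\varphi}+n_1|^2-|n_2|^2$ is independent of $t$. Hence $n_1=0$, so $N$ is $I$-antilinear.

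*Step 3: $\varphi=\kappa t$ for a constant $\kappa\neq0$.* In this step $d$ is the differential on $S$ at fixed $t$. By (12) and (15),
$$d^\nabla(BN)+\cos\varphi\;d^\nabla B+\sin\varphi\;d^\nabla(BI)+d\varphi\wedge(BIe^{\varphi I})=0 .$$
Evaluate on a local frame $(p,Ip)$. The last term becomes
$$-Be^{\varphi I}\big(d\varphi(p)\,p+d\varphi(Ip)\,Ip\big).$$
Apply $e^{-\varphi I}B^{-1}$ and identify $p,Ip$ with $1,i$. This yields
$$d\varphi(p)+i\,d\varphi(Ip)=c_0+c_1e^{-i\varphi}+c_2e^{-2i\varphi},$$
where the $c_k$ are smooth and independent of $t$. Equivalently,
$$d\varphi=\sum_{k=-2}^{2}e^{ik\varphi}a_k,\qquad a_{-k}=\bar a_k,\tag{16}$$
where the one-forms $a_k$ are independent of $t$ and $a_k(\zeta)=\bar c_k\zeta/2$ for $k=1,2$. Thus $a_1$ and $a_2$ both have type $(1,0)$ for $I$.

For fixed $\mu$, the values of $\varphi$ fill an interval. So (16) determines the $a_k$ uniquely, and they are globally defined on $S$.

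Apply $d$ to (16) and substitute (16) for $d\varphi$. At each $\mu$ the result is a trigonometric polynomial in $\varphi$ that vanishes on an interval. Its constant coefficient therefore vanishes:
$$da_0=2i\,a_1\wedge\bar a_1+4i\,a_2\wedge\bar a_2 .$$
Both terms on the right are nonnegative multiples of $\Omega$. Stokes' theorem gives $a_1=a_2=0$.

Hence $d\varphi=a_0$ is independent of $t$. It vanishes at $t=0$, so $\varphi$ depends only on $t$.

At a critical point $\mu$ of $h$ we have $\psi_t\mu=\mu$. There, (11) and (15) give
$$\dot\varphi(t)^2\det B(\mu)=\det\dot\theta_t=\det A(\mu).$$
So $\dot\varphi$ is a nonzero constant $\kappa$.

*Step 4: only one Fourier mode survives.* Put
$$\Theta_0=BN,\qquad \Theta_{\pm1}=\tfrac12(B\mp jBI).$$
Then $\Theta_{\pm1}I=\pm j\Theta_{\pm1}$, and (15) becomes
$$\theta_t=e^{-\kappa tj}\Theta_{-1}+\Theta_0+e^{\kappa tj}\Theta_1 .$$
By antilinearity, $\det\Theta_{-1}\le0$ and $\det\Theta_0\le0$, with equality only where the respective endomorphism vanishes. Also
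$$\det\Theta_1=\det B-\det\Theta_{-1}>0 .$$

Comparing Fourier coefficients in (12) and (13) gives
$$d^\nabla\Theta_k=0,\qquad \nabla(\Theta_kX)=(k\kappa-h)\,j\Theta_k .$$
The one-form $p\mapsto\langle\Theta_kX,\Theta_kp\rangle$ therefore has exterior derivative $2(k\kappa-h)\det\Theta_k\;\Omega$. Hence
$$\int_S(k\kappa-h)\det\Theta_k\;\Omega=0,\qquad k=-1,0,1.$$

Recall that $h>0$. The case $k=1$ forces $\kappa>0$. The cases $k=-1$ and $k=0$ then force $\Theta_{-1}=\Theta_0=0$. Since $\theta_0=1$, we conclude that $\theta_t=e^{\kappa tj}$.

By (11), $A=\kappa\cdot1$. Thus the homogeneous function $H(\mu)-\kappa|\mu|$ has zero Hessian on $\mathbb R^3\setminus0$, and so
$$H(\mu)=\kappa|\mu|+\langle w,\mu\rangle,\qquad |w|<\kappa .$$
The first term is the dual norm of a round metric. The second is evaluation on a left-invariant vector field, which on $S^3\subset\mathbb H$ is right multiplication by an imaginary quaternion. Hence $F$ is standard. ∎

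## 5. Reduction to spheres

The isometry group of a compact Finsler manifold is a compact Lie group [DH]. If the manifold is homogeneous, the identity component $G$ acts transitively.

**Lemma 6.** *Let $(M,F)$ be compact and homogeneous, with scalar flag curvature and nonabelian $G$.*

* *If $n=2$, then $F$ is Riemannian of constant positive curvature.*
* *If $n\ge3$, then all unit speed geodesics have the same finite first conjugate time, and the universal cover of $M$ is homeomorphic to $S^n$.*

**Proof.** *Step 1: some geodesic has a conjugate point.* Choose a covector $\xi$ for which the functional $Y\mapsto\xi(Y)$ on $\mathfrak g$ does not annihilate $[\mathfrak g,\mathfrak g]$. Using an invariant inner product, represent this functional by $m\in\mathfrak g$. Then $m$ is not central.

Choose $Y_1=[m,Y]\ne0$ and set $Y_2=[m,Y_1]$. Since $\operatorname{ad}m$ is skew-symmetric, $Y_2\ne0$, both $Y_i$ are orthogonal to $m$, and
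$$\langle m,[Y_1,Y_2]\rangle=|Y_2|^2\ne0.$$
Thus $\hat Y_i(\xi)\in D_\xi$ and $\omega(\hat Y_1,\hat Y_2)=\pm\xi([Y_1,Y_2])\ne0$.

By compactness, the two Jacobi fields $Y_i\circ\gamma_\xi$ are bounded. Their Wronskian is nonzero, so among their components in a parallel orthonormal frame there are two independent bounded solutions of (2). Hence $f_1$ and $f_2$ are bounded. The argument of $f_1+if_2$ then has derivative bounded below by a positive constant, so it reaches $\pi$.

If $n=2$, then $\dim G\ge3$, so the linear isotropy group contains a conjugate of $SO(2)$. Thus $F$ is Riemannian. Its curvature is constant by homogeneity, and positive because there is a conjugate point. Assume from now on that $n\ge3$.

*Step 2: the conjugate time is constant.* This is a version of Warner's argument for conjugate points of higher multiplicity [W].

Let $o=\pi(\xi)$ and $\Sigma_o=\{H=1\}\cap T_o^*M$. The first conjugate time $\rho$ is finite and smooth on a nonempty open subset of $\Sigma_o$. On this subset put $b(\zeta)=\gamma_\zeta(\rho(\zeta))$. By (3), all normal Jacobi fields vanishing at $0$ also vanish at $\rho$. Hence
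$$db=\dot\gamma_\zeta(\rho(\zeta))\,d\rho .$$

Suppose that $d\rho\ne0$ somewhere. Take $\rho$ as one of the local coordinates there. Then $b$ depends only on $\rho$, and so does its derivative $\dot\gamma_\zeta(\rho(\zeta))$. All geodesics in a local level set of $\rho$ therefore have the same position and velocity at time $\rho$, so they coincide. This is impossible, because the level set has dimension $n-2\ge1$.

Thus $\rho$ is locally constant where it is finite. Each finite level set $\{\rho=\rho_0\}$ is also closed, since it is defined by $\arg(f_1+if_2)(\rho_0)=\pi$. As $\Sigma_o$ is connected, $\rho$ is constant on it. By homogeneity the same constant occurs at every point. Moreover $b$ is constant, say $b\equiv o'$.

*Step 3: the covering.* The map $\Phi_\rho:\Sigma_o\to\Sigma_{o'}$ is an injective immersion between spheres of equal dimension, hence a diffeomorphism.

The map $(\zeta,t)\mapsto\gamma_\zeta(t)$ on $\Sigma_o\times[0,\rho]$ descends to the suspension $S^n$ of $\Sigma_o$. It is a local diffeomorphism for $0<t<\rho$, since there are no conjugate points in this range. Near the two poles it is given by forward polar coordinates at $o$ and backward polar coordinates at $o'$. It is therefore a local homeomorphism $S^n\to M$, and hence a covering. ∎

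## 6. Proofs of the main results

We use the classification of transitive actions on spheres, due to Montgomery–Samelson, Borel and Poncet; see [Be, 7.13]. It says that an effective transitive action of a compact connected Lie group on a manifold homeomorphic to $S^n$ is equivalent to the usual linear action of one of
$$SO(n+1),\ SU(k),\ U(k),\ Sp(k),\ Sp(k)U(1),\ Sp(k)Sp(1),\ G_2,\ Spin(7),\ Spin(9).$$

We also use, as in [X2], the standard fact that a component of the fixed set of a group of isometries is totally geodesic. Its flag curvature is the restriction of the ambient one, so it inherits scalar flag curvature.

**Proposition 7.** *Let $n\ge3$. A Finsler metric of scalar flag curvature on $S^n$ that is invariant under one of these linear actions is standard.*

**Proof.** The groups $SO(n+1)$, $G_2$ and $Spin(7)$ are transitive on the round unit tangent bundle, so in these cases $F$ is round. Every other group in the list contains a transitive $Sp(k)$ with $k\ge1$, contains a transitive $SU(k)$ with $k\ge3$, or is $Spin(9)$.

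*The case $Sp(k)$.* For $k=1$, apply Lemma 6 and Proposition 5. For $k=2$, apply Proposition 4.

For $k\ge3$, the sphere $S^7\subset\mathbb H^2$ is the fixed set of $\operatorname{diag}(1,1,-1,\dots,-1)$. By the proof of Proposition 4, $F$ agrees on $TS^7$ with an $Sp(k)$-invariant standard metric, with $W(x)=xw$. Every $Sp(k)$-orbit in $TS^{4k-1}$ meets $TS^7$, so the two metrics agree everywhere.

*The case $SU(k)$, $k\ge3$.* The groups $SU(k)$ and $U(k)$ have the same orbits on $TS^{2k-1}$, so $F$ is $U(k)$-invariant. Its restriction to the fixed set $S^3\subset\mathbb C^2$ of $\operatorname{diag}(1,1,-1,\dots,-1)$ is standard by the case $Sp(1)$.

The field $W$ of this restriction is $U(2)$-invariant, so it is a real multiple of $ix$. Thus $F$ agrees on $TS^3$ with a $U(k)$-invariant standard metric. Every $U(k)$-orbit in $TS^{2k-1}$ meets $TS^3$, so they agree everywhere.

*The case $Spin(9)$.* The isotropy group $Spin(7)$ acts on $T_oS^{15}=\mathbb R^7\oplus\mathbb R^8$. It is transitive on $S^6\times S^7$, with stabilizer $SU(3)$. In particular, $F$ is reversible.

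The fixed space of $SU(3)$ in $T_oS^{15}$ is $\mathbb R\oplus\mathbb R^2$, and it meets every isotropy orbit. The fixed set of $SU(3)$ in $S^{15}$ is therefore a great sphere $S^3$ whose tangent bundle meets every $Spin(9)$-orbit in $TS^{15}$.

The equivariant surjection $\mathfrak{spin}(9)\to T_oS^{15}$ is surjective on $SU(3)$-fixed vectors. So the connected centralizer of $SU(3)$ acts transitively on this $S^3$. By the list above, its image in $SO(4)$ contains a simply transitive $SU(2)$.

Hence $F|_{S^3}$ is standard, and reversibility gives $W=0$. It follows that $F$ is round. ∎

**Proof of Theorem 1.** If $G$ is abelian, it acts simply transitively, and we are in case (a). If $G$ is nonabelian and $n=2$, Lemma 6 gives (b).

Otherwise, by Lemma 6, $M=\widetilde M/\Gamma$ with $\widetilde M$ homeomorphic to $S^n$ and $\Gamma$ finite. Let $\widetilde G$ be the identity component of the group of lifts of elements of $G$. It is a compact Lie group acting transitively on $\widetilde M$. It normalizes $\Gamma$, and so, being connected, centralizes it.

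By Proposition 7, after scaling, $\widetilde M$ is either the round sphere or $(S^{2k-1},F_\varepsilon)$ with $\varepsilon>0$. The first alternative gives (b).

In the second, every isometry preserves the round metric and the field $ix$, so the isometry group is $U(k)$. Since $\widetilde G$ is transitive on the sphere, it is irreducible on $\mathbb C^k$. By Schur's lemma, $\Gamma$ consists of scalars. This gives (c). ∎

**Proof of Corollary 2.** A homogeneous Finsler manifold is complete. By homogeneity and compactness of an indicatrix, $K$ has a positive lower bound. The Bonnet–Myers theorem [BCS, §7.7] shows that $M$ is compact. Theorem 1 applies, and case (a) is excluded because it has $K=0$. The geodesic orbit property follows from [X1, Theorem 1.2]. ∎

**Proof of Corollary 3.** For $K>0$, use Corollary 2. For $K\le0$, use Akbar-Zadeh's theorem [AZ], [BCS, §12.4]. It applies to complete metrics of constant flag curvature whose Cartan tensor and its vertical derivative are bounded on unit vectors. Such a metric is Riemannian if $K<0$ and locally Minkowskian if $K=0$. Homogeneity gives completeness and both bounds. ∎

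**Remark.** Neither homogeneity nor compactness can be dropped from the assertion that scalar flag curvature forces a Randers or locally Minkowskian metric of constant curvature.

Bryant's spheres [Br] are compact, have $K\equiv1$, and are not Randers.

On the half-space $\{x_n>0\}$, the metric $F=(|y|+\varepsilon y_n)/x_n$ with $0<\varepsilon<1$ is homogeneous under dilations and horizontal translations. It differs from the hyperbolic metric by a closed one-form, so it is projectively flat and has scalar flag curvature. Its curvature on the two vertical directions is $-(1\pm\varepsilon)^{-2}$, so it is not constant.
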